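\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=-1pt}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cpp}{C^*_{\mathrm{ts}}(P)}
\newcommand{\crp}{C^{*,r}_{\mathrm{ts}}(P)}
\newcommand{\qpp}{\mathcal{Q}_{\mathrm{ts}}(P)}
\newcommand{\sP}{\mathcal{S}_P}
\newcommand{\tS}{\widetilde{\mathcal{S}}_P}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\gu}{\mathcal{G}_u(\mathcal{S}_P)}
\newcommand{\Ef}{\widehat{E}_0}
\newcommand{\pop}{P^{\mathrm{op}}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
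\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\title{C*-algebras from partial isometric representations of cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starling and Tolich attached two truncated shift C*-algebras to each cancellative monoid $P$. When $P$ is an LCM monoid, they identified these with the full and reduced C*-algebras of an inverse semigroup. We give models for both algebras without the LCM hypothesis, and we find necessary and sufficient conditions for each of the two identifications. The obstruction in the full case consists of the fundamental groups of the sets of factorizations of matrices over $P$, and these groups also enter a criterion for nuclearity. For commutative monoids with the ascending chain condition on principal ideals, the full identification holds only in the LCM case. We apply the results to numerical semigroups, rings of integers and convex cones.
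\end{abstract}

MSC Classes: 46L05, 20M18, 20M13, 22A22

\section{Introduction}

{\bf Background:} Hancock and Raeburn \cite{HR90} showed that the direct sum of the finite truncated shifts generates the universal C*-algebra of a power partial isometry. Tolich \cite{Tol17} extended their construction to doubly quasi-lattice ordered groups. Starling and Tolich \cite{ST} then defined, for each cancellative monoid $P$, a concrete algebra $\crp$ generated by truncated shifts, a universal algebra $\cpp$, and an inverse semigroup $\sP$. As we will see, these are always related by canonical surjections
\begin{equation}\label{eq:chain}
\cpp\xrightarrow{\ \eta\ }C^*_u(\sP)\xrightarrow{\ \Lambda\ }C^*_r(\sP)\xrightarrow{\ h\ }\crp .
\end{equation}
The main theorems of \cite{ST}, Theorems 3.3 and 3.6 there, say that $\eta$ and $h$ are isomorphisms when $P$ is an LCM monoid, that is, both right LCM and left LCM. The proofs rest on a normal form in $\sP$ which comes from the LCM property. We know of no later results beyond this case.

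More is known for representations by isometries. Norling \cite{No14} introduced the analogue of \eqref{eq:chain} for Li's semigroup C*-algebras \cite{Li12}. He proved that the first map is an isomorphism for right LCM monoids, and he related the last map to Li's independence condition. When independence fails, one passes to a reduction of Paterson's groupoid, or adds relations to the universal algebra; see \cite[Chapter 5]{CELY} and \cite{LS22,NS23}.

\medskip
\noindent{\bf Motivation:} The algebras in \eqref{eq:chain} exist for every cancellative monoid, so one would like to know whether the theorems of \cite{ST} hold in that generality and, if not, exactly when they hold and what replaces them. We answer these questions.

The answer for $\eta$ is topological. Given a matrix $M$ with entries in $P$, consider all ways of writing $M=\beta\alpha$ with $\beta$ a column and $\alpha$ a row. They are preordered by moving a common factor from the column to the row:
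\[
(\beta p,\alpha)\preceq(\beta,p\alpha),\qquad p\in P.
\]
We call the fundamental groups of these preordered sets the {\em factorization groups} of $P$.

\medskip
\noindent{\bf Outline:} In Section~\ref{sec:fact} we study $\sP$ and build an extension $\tS$ of it by factorization groups. In Section~\ref{sec:alg} we prove the following for every cancellative monoid $P$.
\begin{enumerate}
\item $\cpp\cong C^*_u(\tS)$, and $\eta$ is an isomorphism if and only if all factorization groups of $P$ are trivial (Theorem~\ref{thm:full}). Either one of the two LCM conditions is enough for this.
\item $\crp$ is the reduced C*-algebra of a Hausdorff \'etale groupoid $\g_P$, and $h$ is an isomorphism if and only if the finite intersections of principal right ideals form an independent family, and so do those of principal left ideals (Theorem~\ref{thm:reduced}).
\item $\cpp$ is nuclear if and only if the universal groupoid of $\sP$ and all factorization groups of $P$ are amenable (Theorem~\ref{thm:nuclear}).
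\end{enumerate}
We also give a presentation of $C^*(\g_P)$ and extend the computation of the boundary quotient in \cite[Theorem 4.10]{ST} to all right reversible $P$. For the map $\Lambda$ we have nothing to add to the usual sufficient condition, amenability.

Section~\ref{sec:ex} evaluates these criteria for commutative monoids. Under the ascending chain condition on principal ideals, $\eta$ is an isomorphism if and only if $P$ is an LCM monoid (Theorem~\ref{thm:acc}). The failure can be severe: $\cpp$ is not exact for any numerical semigroup that needs three or more generators, nor for the multiplicative monoid of any ring of integers with class number greater than one. Without the chain condition the LCM property is not necessary, since $\eta$ is an isomorphism for every convex cone. Finally, every countable group is a factorization group.

Several of the methods have precedents. Steinberg \cite{St03} described maximal subgroups of inverse semigroups as fundamental groups of Sch\"utzenberger complexes, and our construction of $\tS$ follows that idea. The topology of intervals in commutative monoids goes back to Laudal and Sletsj{\o}e \cite{LS85}. Our treatment of $h$ and of $C^*(\g_P)$ adapts the one-sided arguments of \cite{No14,CELY,LS22,NS23}.

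\section{Factorizations in cancellative monoids}\label{sec:fact}

\subsection{Preliminaries and notation}

Throughout, $P$ is a countable cancellative monoid. Countability is assumed only so that we can quote the groupoid literature as it stands. We call $P$ {\em right LCM} if each $pP\cap qP$ is empty or a principal right ideal, and {\em left LCM} if the same is true of left ideals. We call $P$ {\em finitely aligned} if each $pP\cap qP$ is a finite union of principal right ideals and each $Pp\cap Pq$ is a finite union of principal left ideals.

A family of sets is {\em independent} if no nonempty member is a finite union of strictly smaller members. We write $\mathcal R(P)$ for the family of finite intersections of principal right ideals, and $\mathcal L(P)$ for its left-handed version. For a partial bijection $s$ and a set $Y$, we write $s(Y)$ for $s(Y\cap\dom s)$ and $s^*$ for $s^{-1}$.

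Put $\Delta=P\times P$. Our point $(b,x)$ is written $(bx,x)$ in \cite{ST}. For $p\in P$ define
\[
v_p:Pp\times P\to P\times pP,\qquad v_p(bp,x)=(b,px).
\]
Let $\sP$ be the inverse monoid of partial bijections of $\Delta$ generated by the $v_p$, together with the empty map $0$. It is called $\mathcal I^l_r(P)$ in \cite{ST}, where it is identified with the semigroup called $\sP$ in the LCM case. The domains of its elements are the {\em constructible sets}, and they form a semilattice $\J(P)$ under intersection \cite[Lemma 2.7]{ST}.

\begin{defn}[\cite{ST}]\label{def:algebras}
The algebra $\crp$ is generated by the partial isometries $J_p$ on $\ell^2(\Delta)$ induced by the maps $v_p$. The algebra $\cpp$ is the universal unital C*-algebra generated by partial isometries $S_p$, $p\in P$, and projections $f_Y$, $Y\in\J(P)$, subject to
\begin{gather*}
S_pS_q=S_{pq},\qquad f_Yf_Z=f_{Y\cap Z},\qquad f_\Delta=1,\qquad f_\emptyset=0,\\
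S_pf_YS_p^*=f_{v_p(Y)},\qquad S_p^*f_YS_p=f_{v_p^*(Y)}.
\end{gather*}
\end{defn}

The flip $(b,x)\mapsto(x,b)$ carries $v_p^*$ to the generator indexed by $p$ for the opposite monoid $\pop$. Hence the flip, combined with $S_p\mapsto S_p^*$, exchanges the relations above for $P$ and $\pop$. So both algebras are unchanged on passing to $\pop$, and each right-handed statement below has a left-handed counterpart.

\subsection{The inverse semigroup $\sP$}

Let $W$ be the set of words in the letters $[p]$ and $[p]^*$, $p\in P$, with its natural involution and with empty word $\epsilon$. For $w\in W$ let $v_w$ and $S_w$ be the corresponding products of generators and their adjoints. The rightmost letter acts first.

Each $v_p$ is the Cartesian product of the maps $bp\mapsto b$ and $x\mapsto px$. Therefore $v_w=\rho_w\times\lambda_w$ for partial bijections $\rho_w,\lambda_w$ of $P$, and $\dom v_w=L_w\times R_w$, where $L_w=\dom\rho_w$ and $R_w=\dom\lambda_w$. By induction on the length of $w$, the set $L_w$ is a left ideal, $R_w$ is a right ideal, and
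\begin{equation}\label{eq:invariant}
\lambda_w(xy)=\lambda_w(x)y,\qquad \rho_w(b)\lambda_w(x)=bx\qquad(b\in L_w,\ x\in R_w,\ y\in P).
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\lambda_w$ has a fixed point, then $v_w$ is idempotent. In particular, an element of $\sP$ with a fixed point is idempotent, so $\sP$ is $E^*$-unitary.
\item If $s,t\in\sP$ agree at $\delta\in\Delta$, then $e=t^*s$ is an idempotent defined at $\delta$, and $se=te$.
\item If $L\times R$ is a nonempty constructible set, then $bR\in\mathcal R(P)$ for all $b\in L$, and $Lx\in\mathcal L(P)$ for all $x\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $\lambda_w(x)=x$, and let $(b,y)\in\dom v_w$. By \eqref{eq:invariant} we have $\rho_w(b)x=bx$, so $\rho_w(b)=b$. Then $b\lambda_w(y)=by$, so $\lambda_w(y)=y$.

(ii) The map $t^*s$ fixes $\delta$, so it is idempotent by (i). Thus $s$ and $t$ agree on its domain.

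(iii) Write $L\times R=\dom v_w$, where $w=w_n\cdots w_1$ and the $w_k$ are letters. Put $b_0=b$ and $b_k=\rho_{w_k}(b_{k-1})$. We show that $bR=\bigcap_{k=0}^n b_kP$. The inclusion $\subseteq$ follows from \eqref{eq:invariant}. Conversely, suppose $b_0x_0=b_1x_1=\dots=b_nx_n$. If $w_k=[p]$, then $b_{k-1}=b_kp$, and cancellation gives $x_k=px_{k-1}$. If $w_k=[p]^*$, we get $x_{k-1}=px_k$ in the same way. So $\lambda_{w_k}(x_{k-1})=x_k$ for all $k$, and $x_0\in R$. The other statement is symmetric.
\end{proof}

\begin{lem}\label{lem:indep}
The family $\J(P)$ is independent if and only if both $\mathcal R(P)$ and $\mathcal L(P)$ are.
\end{lem}

\begin{proof}
The sets $P\times R$ with $R\in\mathcal R(P)$ and $L\times P$ with $L\in\mathcal L(P)$ are constructible, which gives one direction. For the other, suppose $L\times R=\bigcup_{i=1}^nL_i\times R_i$, with all of these sets constructible and nonempty. For $b\in L$, the set $bR$ is the union of the $bR_i$ with $b\in L_i$. By Lemma~\ref{lem:basic}(iii) and independence of $\mathcal R(P)$, there is an $i$ with $b\in L_i$ and $R_i=R$. So $L$ is the union of those $L_i$ for which $R_i=R$. Multiply this equality on the right by some $x\in R$. Independence of $\mathcal L(P)$ then gives an $i$ with $R_i=R$ and $L_i=L$.
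\end{proof}

\subsection{Factorization groups}

A {\em path} in a preordered set is a finite sequence of consecutive steps, each going up or down along a relation $z\preceq z'$. {\em Homotopy} of paths is generated by merging two consecutive steps in the same direction, deleting a constant step, and deleting a step followed by its reverse. The classes of loops at $z$ form the fundamental group at $z$.

This is the fundamental group of the nerve; see \cite[\S1]{Qu73}. It is functorial for order-preserving maps and commutes with finite products. It does not change when we identify equivalent elements to get a poset, and for a poset it is the fundamental group of the simplicial complex of finite chains, the {\em order complex}. A loop whose vertices have a common lower bound, or a common upper bound, is null-homotopic.

\begin{defn}\label{def:fact}
Let $I,I'$ be nonempty sets and $M\in P^{I\times I'}$. Put
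\[
\F(M)=\{(\beta,\alpha)\in P^I\times P^{I'}:\beta_i\alpha_j=M_{ij}\text{ for all }i,j\},
\]
preordered by $(\beta p,\alpha)\preceq(\beta,p\alpha)$ for $p\in P$. The {\em factorization groups} of $P$ are the groups $\pi_1(\F(M),z)$, for all $M$ and all $z\in\F(M)$.
\end{defn}

We now describe these groups by words. By cancellation, a step determines its element $p$. Label the step $[p]$ if it goes up and $[p]^*$ if it goes down. Given $z=(\beta,\alpha)$, consider the set
\[
X=\{(\beta_i,\alpha_j):i\in I,\ j\in I'\}\subseteq\Delta.
\]
The sets arising in this way are exactly the {\em rectangles}, by which we mean the nonempty product subsets of $\Delta$. Reading labels from right to left identifies the paths starting at $z$ with the words in
\[
W_X=\{w\in W:X\subseteq\dom v_w\}.
\]
The path $w$ ends at $(\rho_w\beta,\lambda_w\alpha)$, where the maps are applied entrywise. By Lemma~\ref{lem:basic}(i), it is a loop exactly when $v_w$ is idempotent. Homotopy becomes the equivalence relation $\sim_X$ on $W_X$ generated by the replacements of subwords
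\begin{equation}\label{eq:moves}
[p][q]\leftrightarrow[pq],\qquad [1]\leftrightarrow\epsilon,\qquad [p]^*[p]\leftrightarrow\epsilon,\qquad [p][p]^*\leftrightarrow\epsilon
\end{equation}
and their adjoints. A replacement is allowed only when both words lie in $W_X$. Thus $\pi_1(\F(M),z)$ is the group
\[
\Gamma_X=\{w\in W_X: v_w\text{ is idempotent}\}/\!\sim_X.
\]

Every nonempty constructible set is a rectangle. If $X\subseteq Y$ are rectangles, then $w\sim_Yw'$ implies $w\sim_Xw'$, so there is a homomorphism $\Gamma_Y\to\Gamma_X$.

\begin{lem}\label{lem:groups}
\begin{enumerate}
\item All factorization groups of $P$ are trivial (respectively, amenable) if and only if $\Gamma_Y$ is trivial (respectively, amenable) for every nonempty $Y\in\J(P)$.
\item If $P$ is right LCM or left LCM, all its factorization groups are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Loops $w_1,\dots,w_n\in W_X$ lie in the image of $\Gamma_Y\to\Gamma_X$ for the constructible set $Y=\bigcap_k\dom v_{w_k}$. So every finitely generated subgroup of $\Gamma_X$ is a subquotient of some $\Gamma_Y$ with $Y$ constructible.

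(ii) By symmetry we may assume that $P$ is right LCM. Let $w$ be a loop at $(\beta,\alpha)$. By Lemma~\ref{lem:basic}(iii) and cancellation, $R_w=xP$ for some $x$, so $\alpha=x\alpha'$ for a row $\alpha'$. By \eqref{eq:invariant}, each vertex of the loop has the form $(\rho_u\beta,\lambda_u(x)\alpha')$ for a suffix $u$ of $w$, and $(\rho_u\beta)\lambda_u(x)=\beta x$. Hence $(\beta x,\alpha')$ is a lower bound for all the vertices.
\end{proof}

\subsection{The inverse semigroup $\tS$}

For nonempty $Y\in\J(P)$ and $w\in W_Y$, let $\langle w,Y\rangle$ be the pair consisting of $Y$ and the $\sim_Y$-class of $w$. Let $\tS$ be the set of these pairs together with an element $0$, and put $\langle w,\emptyset\rangle=0$. Define
\begin{equation}\label{eq:product}
\langle u,Z\rangle\langle w,Y\rangle=\langle uw,\,Y\cap v_w^*(Z)\rangle .
\end{equation}

\begin{prop}\label{prop:tS}
With this product $\tS$ is an inverse monoid with zero, and its idempotents are the elements $\langle\epsilon,Y\rangle$. The map $t\mapsto\bar t$ which sends $\langle w,Y\rangle$ to $v_w|_Y$ is a homomorphism onto $\sP$. For nonempty $Y$, the preimage of the identity map on $Y$ is the group $\Gamma_Y$. If $\bar t=\bar t'$ has domain $Y\neq\emptyset$, then $t'\in t\Gamma_Y$.
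\end{prop}

\begin{proof}
The moves \eqref{eq:moves} do not change $v_w|_Y$, so $Y'=Y\cap v_w^*(Z)$ depends only on the class of $w$. Suppose $Y'\ne\emptyset$. A sequence of moves from $w$ to $w'$ within $W_Y$ gives a sequence from $uw$ to $uw'$ within $W_{Y'}$. Likewise $u\sim_Zu'$ gives $uw\sim_{Y'}u'w$. So the product is well defined. It is associative, since concatenation of words and composition of partial maps are, and $t\mapsto\bar t$ is a surjective homomorphism.

For $t=\langle w,Y\rangle$ put $t^*=\langle w^*,v_w(Y)\rangle$. Then $t^*t=\langle\epsilon,Y\rangle$ and $tt^*=\langle\epsilon,v_w(Y)\rangle$, so $tt^*t=t$. By Lemma~\ref{lem:basic}(i), $\bar t$ is idempotent exactly when $w$ is a loop, that is, when $t\in\Gamma_Y$. An idempotent $t$ therefore lies in the group $\Gamma_Y$ and equals its identity $\langle\epsilon,Y\rangle$. These elements commute, so $\tS$ is an inverse monoid. Finally, if $\bar t=\bar t'$, then $t^*t'\in\Gamma_Y$ and $tt^*=t't'^*$, so $t'=t(t^*t')$.
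\end{proof}

\section{Models for the two C*-algebras}\label{sec:alg}

\subsection{Inverse semigroup algebras and groupoids}\label{sub:recall}

Representations of inverse semigroups are required to send $0$ to $0$. We write $C^*_u$ and $C^*_r$ for the resulting universal and reduced algebras. The following facts can be found in \cite{Pa99,Ex08,MS14}.

Let $\Ef$ be the compact space of filters in $\J(P)$, and put $D_Y=\{\xi\in\Ef:Y\in\xi\}$. The clopen sets
\begin{equation}\label{eq:basis}
D_Y\setminus(D_{Y_1}\cup\dots\cup D_{Y_n}),\qquad Y_1,\dots,Y_n\subseteq Y,
\end{equation}
form a basis for the topology. Each $s\in\sP$ acts by a homeomorphism $\theta_s$ defined on $D_{\dom s}$, where $\theta_s(\xi)$ is the filter generated by the sets $s(Y)$, $Y\in\xi$.

The {\em universal groupoid} $\gu$ consists of the germs $[s,\xi]$ with $\xi\in D_{\dom s}$. Here $[s,\xi]=[t,\xi]$ if $s$ and $t$ have the same restriction to some member of $\xi$. The germs of $s$ form a compact open bisection $\Theta(s)$, and $s\mapsto1_{\Theta(s)}$ induces isomorphisms
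\[
C^*_u(\sP)\cong C^*(\gu),\qquad C^*_r(\sP)\cong C^*_r(\gu).
\]
Since $\sP$ is $E^*$-unitary, $\gu$ is Hausdorff, and $[s,\xi]$ is a unit only if $s$ is idempotent.

We also use the following results from \cite[Section 5.6]{BO08}. A Hausdorff \'etale groupoid $\g$ is amenable if and only if $C^*_r(\g)$ is nuclear, and in that case $C^*(\g)=C^*_r(\g)$. Amenability is also equivalent to the existence of a net of functions $\zeta\in C_c(\g)$ such that $\zeta^**\zeta\le1$ on the unit space and $\zeta^**\zeta\to1$ uniformly on compact sets.

\subsection{$\cpp$ as an inverse semigroup algebra}

\begin{theo}\label{thm:full}
Let $P$ be a cancellative monoid.
\begin{enumerate}
\item The map $\langle w,Y\rangle\mapsto S_wf_Y$ induces an isomorphism $C^*_u(\tS)\cong\cpp$.
\item For every factorization group $\Gamma$ of $P$, the full group C*-algebra $C^*(\Gamma)$ is a quotient of a C*-subalgebra of $\cpp$. If $\Gamma=\Gamma_Y$ with $Y\in\J(P)$, then the natural map $C^*(\Gamma)\to\cpp$ has a completely positive contractive left inverse.
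\item There is a surjection $\eta:\cpp\to C^*_u(\sP)$ with $\eta(S_p)=v_p$. It is an isomorphism if and only if all factorization groups of $P$ are trivial. This holds in particular if $P$ is right LCM or left LCM.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By induction, the relations in Definition~\ref{def:algebras} give $S_w^*f_ZS_w=f_{v_w^*(Z)}$. Taking $Z=\Delta$ shows that $S_w$ is a partial isometry. Its range projection is $f_{v_w(\Delta)}$, which commutes with $f_Z$. Hence
\begin{equation}\label{eq:commute}
f_ZS_w=S_wS_w^*f_ZS_w=S_wf_{v_w^*(Z)}.
\end{equation}

We check that $S_wf_Y$ is unchanged by the moves \eqref{eq:moves} within $W_Y$. For the first move and its adjoint this is a defining relation. For the second, $S_1$ is an idempotent isometry, so $S_1=1$. For the third, suppose $u[p]^*[p]w\in W_Y$, and put $Z=\dom v_p$. Then $Y\subseteq v_w^*(Z)$, so by \eqref{eq:commute}
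\[
S_uS_p^*S_pS_wf_Y=S_uf_ZS_wf_Y=S_uS_wf_Y .
\]
The fourth move is handled in the same way, with $Z=\dom v_p^*$. So the map in (i) is well defined. By \eqref{eq:product} and \eqref{eq:commute} it is a representation of $\tS$.

In the other direction, put $t_p=\langle[p],\dom v_p\rangle$ and $e_Y=\langle\epsilon,Y\rangle$. Then \eqref{eq:product} gives $t_pt_q=t_{pq}$ and $e_Ye_Z=e_{Y\cap Z}$, and also
\[
t_pe_Yt_p^*=\langle[p][p]^*,v_p(Y)\rangle=e_{v_p(Y)},\qquad
t_p^*e_Yt_p=\langle[p]^*[p],v_p^*(Y)\rangle=e_{v_p^*(Y)}.
\]
So there is a $*$-homomorphism $\cpp\to C^*_u(\tS)$ with $S_p\mapsto t_p$ and $f_Y\mapsto e_Y$. It sends $S_wf_Y$ to $\langle w,Y\rangle$, so the two homomorphisms are mutually inverse. From now on we regard elements of $\tS$ as elements of $\cpp$.

(ii) Let $\Gamma=\Gamma_X$, and let $\Pi=W_X/\!\sim_X$ be the set of homotopy classes of paths from the base point. The semigroup $\tS$ acts on $\Pi$ by partial bijections: $\langle u,Z\rangle$ is defined at the class of $w$ when $v_w(X)\subseteq Z$, and sends it to the class of $uw$. The group $\Gamma$ acts freely on $\Pi$ from the right by concatenation, and the two actions commute.

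Represent $C^*(\Gamma)$ faithfully and unitally on a Hilbert space $\mathcal H$. Then $\CC\Pi\otimes_{\CC\Gamma}\mathcal H$ completes to an orthogonal sum of copies of $\mathcal H$, one for each $\Gamma$-orbit, and $\tS$ is represented on it by partial isometries. Compressing to $\epsilon\otimes\mathcal H$ gives a unital completely positive map $\Phi:\cpp\to C^*(\Gamma)$. It sends $\langle u,Z\rangle$ to the class of $u$ in $\Gamma$ if $X\subseteq Z$ and $v_u$ is idempotent, and to $0$ otherwise.

The elements of the first kind form an inverse subsemigroup, which $\Phi$ maps homomorphically onto $\Gamma$. So $\Phi$ restricts to a surjective $*$-homomorphism on the C*-algebra they generate. If $X=Y$ is constructible, then $\Phi$ is the identity on $\Gamma_Y$, which gives the left inverse.

(iii) The map $\eta$ is induced by $t\mapsto\bar t$. If all the groups $\Gamma_Y$ are trivial, then $\tS\cong\sP$ by Proposition~\ref{prop:tS}, so $\eta$ is an isomorphism. Conversely, $\Gamma_Y$ embeds in $\cpp$ by (ii), and $\eta$ is constant on it. So injectivity of $\eta$ forces $\Gamma_Y$ to be trivial. Lemma~\ref{lem:groups} completes the proof.
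\end{proof}

\subsection{$\crp$ as a reduced groupoid algebra}

For $\delta\in\Delta$ let $\xi_\delta=\{Y\in\J(P):\delta\in Y\}$, and let $\Omega$ be the closure of these filters in $\Ef$. We have $\theta_s(\xi_\delta)=\xi_{s(\delta)}$ for $\delta\in\dom s$, and the domain of $\theta_s$ is open. So $\Omega$ is invariant. Let $\g_P$ be the reduction of $\gu$ to $\Omega$. It is a Hausdorff \'etale groupoid.

\begin{theo}\label{thm:reduced}
Let $P$ be a cancellative monoid.
\begin{enumerate}
\item There is an isomorphism $C^*_r(\g_P)\cong\crp$ which sends the restriction of $1_{\Theta(v_p)}$ to $J_p$.
\item There is a surjection $h:C^*_r(\sP)\to\crp$ with $h(v_p)=J_p$. It is an isomorphism if and only if $\mathcal R(P)$ and $\mathcal L(P)$ are independent.
\item If $P$ is finitely aligned, then $h$ is an isomorphism if and only if $P$ is an LCM monoid.
\end{enumerate}
\end{theo}

\begin{proof}
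(i) Fix $\delta\in\Delta$. The map $[s,\xi_\delta]\mapsto s(\delta)$ is a surjection from the source fibre of $\g_P$ at $\xi_\delta$ onto the $\sP$-orbit of $\delta$. It is injective by Lemma~\ref{lem:basic}(ii). Under this bijection, $1_{\Theta(v_p)}$ acts in the regular representation at $\xi_\delta$ as the restriction of $J_p$ to $\ell^2$ of the orbit. So the direct sum of the regular representations at all the $\xi_\delta$ maps $C^*_r(\g_P)$ onto a copy of $\crp$.

If a positive element lies in the kernel of this sum, its image under the canonical conditional expectation onto $C(\Omega)$ vanishes at every $\xi_\delta$. That image is continuous, so it is zero. Since the expectation is faithful, the kernel is trivial.

(ii) Let $h$ be the restriction map $C^*_r(\gu)\to C^*_r(\g_P)$ followed by the isomorphism in (i). It is injective exactly when $\Omega=\Ef$. The basic set \eqref{eq:basis} is nonempty exactly when $Y\ne\emptyset$ and every $Y_i\neq Y$, for then it contains the filter generated by $Y$. It misses $\Omega$ exactly when it contains no $\xi_\delta$, that is, when $Y=\bigcup_iY_i$. So $\Omega=\Ef$ if and only if $\J(P)$ is independent. Now apply Lemma~\ref{lem:indep}.

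(iii) A family of principal ideals is independent, since one term of any union must contain the generator. So the condition in (ii) holds for LCM monoids. Conversely, if $\mathcal R(P)$ is independent and $pP\cap qP$ is a nonempty finite union of principal right ideals, then it equals one of them. The same applies to left ideals.
\end{proof}

Theorems~\ref{thm:full} and~\ref{thm:reduced} contain \cite[Theorems 3.3 and 3.6]{ST}. They also show which relations must be added to Definition~\ref{def:algebras} to obtain the full C*-algebra of $\g_P$. The result parallels the presentation of Laca and Sehnem \cite{LS22} for isometries.

\begin{cor}\label{cor:presentation}
The algebra $C^*(\g_P)$ is the quotient of $\cpp$ by the relations
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S_w=S_w^*S_w$ whenever $v_w$ is idempotent, and
\item $\prod_{i=1}^n(f_Y-f_{Y_i})=0$ whenever $Y=\bigcup_{i=1}^nY_i$ with $Y,Y_i\in\J(P)$.
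\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:tS}, a representation of $\tS$ satisfies (a) exactly when it factors through $\sP$. So the quotient by (a) is $C^*(\gu)$. The kernel of $C^*(\gu)\to C^*(\g_P)$ is the ideal generated by $C_0(\Ef\setminus\Omega)$; see \cite[Section 1]{NS23}. This ideal is generated by the indicator functions of the basic sets \eqref{eq:basis} that miss $\Omega$, and these are the products in (b).
\end{proof}

\subsection{Nuclearity}

The approximating maps in the next proof follow the standard pattern for amenable groupoids; compare \cite[Section 5.6]{BO08} and \cite{Ta14}.

\begin{theo}\label{thm:nuclear}
Let $P$ be a cancellative monoid. Then $\cpp$ is nuclear if and only if $\gu$ is amenable and all factorization groups of $P$ are amenable. If some factorization group contains a nonabelian free group, then $\cpp$ is not exact.
\end{theo}

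\begin{proof}
The full C*-algebra of a nonabelian free group is not exact \cite{Wa76}, and it embeds in $C^*(\Gamma)$ whenever the free group embeds in $\Gamma$. Exactness passes to subalgebras and quotients \cite{BO08}. So the last statement follows from Theorem~\ref{thm:full}(ii).

Suppose $\cpp$ is nuclear. Then so is its quotient $C^*_r(\gu)$, so $\gu$ is amenable. The left inverse in Theorem~\ref{thm:full}(ii) shows that $C^*(\Gamma_Y)$ is nuclear, and so $\Gamma_Y$ is amenable, for each nonempty $Y\in\J(P)$. Now use Lemma~\ref{lem:groups}(i).

For the converse, let $B\subseteq\cpp$ be the closed span of the groups $\Gamma_Y$, $Y\in\J(P)\setminus\{\emptyset\}$. It is a C*-subalgebra. It contains the copy of $C(\Ef)$ in which $1_{D_Y}=f_Y$, and this copy is central in $B$ by \eqref{eq:product}. We proceed in three steps.

{\em Step 1: $B$ is nuclear.} Let $F\subseteq\J(P)$ be finite and closed under intersections. For $Y\in F$ put
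\[
q_Y=f_Y\prod_{Z\in F,\ Z\subsetneq Y}(1-f_Z).
\]
These are orthogonal central projections of $B$, and $f_Y$ is the sum of the $q_Z$ with $Z\in F$ and $Z\subseteq Y$. If $t\in\Gamma_Y$ and $\emptyset\neq Z\subseteq Y$, then $tq_Z=(tf_Z)q_Z$ and $tf_Z\in\Gamma_Z$. So the C*-algebra generated by the $\Gamma_Y$ with $Y\in F$ is the direct sum of the algebras generated by the sets $\Gamma_Zq_Z$. Each summand is a quotient of $C^*(\Gamma_Z)$ and is therefore nuclear. The algebra $B$ is the closure of the directed union of these direct sums.

{\em Step 2: a conditional expectation onto $B$.} The representation $t\mapsto t\otimes1_{\Theta(\bar t)}$ of $\tS$ gives a $*$-homomorphism $\cpp\to\cpp\otimes_{\min}C^*_r(\gu)$. Apply the canonical expectation onto $C(\Ef)$ in the second factor. The resulting map sends $t\in\Gamma_Y$ to $t\otimes1_{D_Y}$ and kills all other elements of $\tS$, so its range lies in $B\otimes C(\Ef)$. Since $C(\Ef)$ is central in $B$, multiplication is a $*$-homomorphism $B\otimes C(\Ef)\to B$. Composing, we get a completely positive map $\mathbb E:\cpp\to B$ such that $\mathbb E(t)=t$ if $\bar t$ is idempotent and $\mathbb E(t)=0$ otherwise.

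{\em Step 3: approximation.} Let $\zeta\in C_c(\gu)$. Write $\zeta=\sum_{j=1}^n\zeta_j$, with $\zeta_j$ continuous and supported in $\Theta(s_j)$. Choose $t_j\in\tS$ with $\bar t_j=s_j$. Define $g_j\in C(\Ef)$ by $g_j(\xi)=\zeta_j([s_j,\xi])$ on $D_{\dom s_j}$, and by $0$ elsewhere. Then $t_j^*t_jg_j=g_j$. Consider the completely positive maps $\phi:\cpp\to M_n(B)$ and $\psi:M_n(B)\to\cpp$ given by
\[
\phi(a)=\big(\mathbb E(t_iat_j^*)\big)_{i,j},\qquad
\psi\big((a_{ij})\big)=\sum_{i,j}g_i^*t_i^*a_{ij}t_jg_j .
\]
Let $t\in\tS$ be nonzero and put $s=\bar t$. By \eqref{eq:commute} we have $gt=t\,(g\circ\theta_s)$ for $g\in C(\Ef)$, where $g\circ\theta_s$ is extended by zero. Hence
\[
\psi\phi(t)=\sum g_i^*\,t\,g_j=t\,k_s,\qquad k_s=\sum(\overline{g_i}\circ\theta_s)\,g_j,
\]
where both sums run over the pairs $(i,j)$ for which $s_iss_j^*$ is idempotent. Wherever the three germs are defined, this condition is equivalent to $[s_i,\theta_s(\xi)][s,\xi]=[s_j,\xi]$. So for $\gamma=[s,\xi]$ we have
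\[
k_s(\xi)=\sum_{\kappa}\overline{\zeta(\kappa)}\,\zeta(\kappa\gamma)=(\zeta^**\zeta)(\gamma),
\]
where $\kappa$ runs over the elements with source $\theta_s(\xi)$.

Now let $\zeta$ run through a net as in \S\ref{sub:recall}. Then $\psi\phi(1)\le1$, so the maps $\psi\phi$ are contractive. Also $k_s\to1$ uniformly on $D_{\dom s}$, so $\psi\phi(t)\to t$. Thus the identity of $\cpp$ is a pointwise limit of completely positive contractions that factor, by completely positive maps, through the nuclear algebras $M_n(B)$. It follows that $\cpp$ is nuclear.
\end{proof}

\begin{cor}\label{cor:amenable}
Suppose that $P$ embeds in an amenable group.
\begin{enumerate}
\item The algebra $\crp$ is nuclear and has the presentation in Corollary~\ref{cor:presentation}.
\item The algebra $\cpp$ is nuclear if and only if all factorization groups of $P$ are amenable.
\item The canonical map $\cpp\to\crp$ is an isomorphism if and only if all factorization groups of $P$ are trivial and $\mathcal R(P)$ and $\mathcal L(P)$ are independent.
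\end{enumerate}
\end{cor}

\begin{proof}
Let $G$ be the group. If $v_w\ne0$, then $\lambda_w$ is the restriction of left translation by a unique element of $G$. This defines a map $\sP\setminus\{0\}\to G$ which is multiplicative on nonzero products. By Lemma~\ref{lem:basic}(i), only idempotents are sent to $1$. So $C^*_r(\sP)$ is nuclear by \cite[Corollary 3.4]{Li17}. Hence $\gu$ and $\g_P$ are amenable, and $\Lambda$ is an isomorphism. The claims now follow from Theorems~\ref{thm:full}, \ref{thm:reduced} and~\ref{thm:nuclear} and Corollary~\ref{cor:presentation}.
\end{proof}

\subsection{Boundary quotients}

A {\em cover} of an idempotent $e$ is a finite set $C$ of idempotents below $e$ such that every nonzero idempotent below $e$ has nonzero product with some member of $C$. A unital representation $\pi$ is {\em tight} if $\pi(e)=\bigvee_{c\in C}\pi(c)$ for every such $e$ and $C$. Following \cite{ST}, we let $\qpp=C^*_{\mathrm{tight}}(\sP)$ be the universal algebra for tight representations of $\sP$. The {\em left inverse hull} $I_l(P)$ consists of the maps $\lambda_w$ together with $0$. The monoid $P$ is {\em right reversible} if $Pp\cap Pq\neq\emptyset$ for all $p,q\in P$.

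\begin{theo}\label{thm:boundary}
The canonical generators of $\qpp$ are all isometries if and only if $P$ is right reversible. In that case $\qpp\cong C^*_{\mathrm{tight}}(I_l(P))$.
\end{theo}

\begin{proof}
If $Pp\cap Pq=\emptyset$, then $v_p^*v_pv_q^*v_q=0$. Since $\qpp\neq0$, the images of $v_p$ and $v_q$ cannot both be isometries.

Suppose that $P$ is right reversible. If $L$ is a nonempty left ideal, then so are $Lp$ and $\{b:bp\in L\}$. So $L_w\ne\emptyset$ for all $w$. Therefore $\varphi(v_w)=\lambda_w$ defines a surjective homomorphism $\sP\to I_l(P)$ which sends only $0$ to $0$. It follows that a finite set $C$ of idempotents below $e$ covers $e$ if and only if $\varphi(C)$ covers $\varphi(e)$. Moreover, every cover of $\varphi(e)$ has this form.

It remains to show that each tight representation $\pi$ of $\sP$ factors through $\varphi$. Suppose $\varphi(s)=\varphi(t)\neq0$, and put $e=t^*s$. Then $\varphi(e)$ is a nonzero idempotent, so $e$ is idempotent by Lemma~\ref{lem:basic}(i). Hence $se=te$, and $e$ lies below both $s^*s$ and $t^*t$. All three idempotents have the same image under $\varphi$, so $\{e\}$ covers both $s^*s$ and $t^*t$. Thus $\pi(s)=\pi(se)=\pi(te)=\pi(t)$. Finally, the generators are isometries because $\varphi(v_p^*v_p)=1$.
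\end{proof}

For the Zappa--Sz\'ep product of a pseudo-free recurrent self-similar action, the principal left ideals form a chain \cite{ST}, and $C^*_{\mathrm{tight}}(I_l(P))$ is Nekrashevych's algebra \cite{StLCM}. So Theorem~\ref{thm:boundary} contains the C*-algebraic statement of \cite[Theorem 4.10]{ST}.

\section{Examples}\label{sec:ex}

\subsection{Commutative monoids}

In this section $P$ is commutative, and it is written additively unless we say otherwise. Its group of differences $G$ is abelian, so Corollary~\ref{cor:amenable} applies. Write $g\preceq g'$ if $g'-g\in P$. For nonempty $A,B\subseteq G$ put
\[
H(A,B)=\{g\in G: a\preceq g\preceq b\text{ for all }a\in A,\ b\in B\}.
\]

\begin{lem}\label{lem:intervals}
The factorization groups of $P$ are exactly the fundamental groups of the nonempty preordered sets $H(A,B)$, taken at all base points.
\end{lem}

\begin{proof}
If $H(A,B)\ne\emptyset$, then $M=(b-a)_{b\in B,a\in A}$ has entries in $P$. If $\beta_b+\alpha_a=b-a$ for all $a$ and $b$, then $g=\alpha_a+a=b-\beta_b$ depends on neither $a$ nor $b$. The assignment $(\beta,\alpha)\mapsto g$ is an isomorphism of $\F(M)$ onto $H(A,B)$. Every factorization group arises in this way, because the rectangle $X_1\times X_2$ corresponds to $B=X_1$, $A=-X_2$ and $g=0$.
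\end{proof}

Call an edge of an order complex {\em free} if it lies in no triangle. The indicator function of a free edge is a $1$-cocycle. So a loop which crosses a free edge exactly once is not null-homotopic. An edge $g\prec g'$ is free if $g$ is minimal, $g'$ is maximal, and nothing lies strictly between them.

The chain condition in the next theorem holds for all finitely generated commutative cancellative monoids, and for the multiplicative monoid of every Noetherian domain.

\begin{theo}\label{thm:acc}
Let $P$ be a commutative cancellative monoid with the ascending chain condition on principal ideals. The following are equivalent.
\begin{enumerate}
\item $P$ is an LCM monoid.
\item The canonical map $\cpp\to\crp$ is an isomorphism.
\item The map $\eta:\cpp\to C^*_u(\sP)$ is an isomorphism.
\item $P$ has unique factorization into atoms.
\end{enumerate}
\end{theo}

\begin{proof}
The implications (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are clear. The implication (i)$\Rightarrow$(ii) holds because all three maps in \eqref{eq:chain} are then isomorphisms.

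Suppose that (iv) fails. By the chain condition every nonunit is a sum of atoms, so some atom $u$ is not prime. Thus there are $x,y\in P$ with
\[
u\preceq x+y,\qquad u\not\preceq x,\qquad u\not\preceq y.
\]
Choose them so that the ideal $x+y+P$ is maximal, and put $z=x+y-u\in P$. If a nonunit $p\in P$ divided both $y$ and $z$, the pair $(x,y-p)$ would contradict this choice. So $y$ and $z$ have no common nonunit divisor. By symmetry, neither do $x$ and $z$.

Let $H=H(\{-y,-z\},\{x+u,x+y\})$. Since $u-y=x-z$, the set $H$ contains the loop
\begin{equation}\label{eq:crown}
0\preceq u\succeq u-y\preceq x\succeq0 .
\end{equation}
If $p\in P$ and $-p\in H$, then $p$ divides $y$ and $z$. If $u+p\in H$, then $p$ divides $x$ and $z$. In both cases $p$ is a unit. So in the poset obtained from $H$ by identifying equivalent elements, $0$ is minimal and $u$ is maximal. Since $u$ is an atom, the edge $0\prec u$ is free.

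The loop \eqref{eq:crown} crosses this edge exactly once, because $u-y$ is not equivalent to $0$ and $x$ is not equivalent to $u$. So $P$ has a nontrivial factorization group, and (iii) fails by Theorem~\ref{thm:full}.
\end{proof}

\subsection{Numerical semigroups}

\begin{theo}\label{thm:numerical}
Let $P\subseteq\NN$ be a submonoid with finite complement and minimal generators $n_1<\dots<n_k$. If $k\ge2$, then neither $\eta$ nor $h$ is injective. If $k\le2$, then $\cpp$ is nuclear. If $k\ge3$, then $\cpp$ is not exact.
\end{theo}

\begin{proof}
If $k=1$, then $P=\NN$ is an LCM monoid and $\cpp$ is nuclear by Corollary~\ref{cor:amenable}. If $k\geq2$, factorization into atoms is not unique. Every ideal of $P$ is finitely generated, so the first claim follows from Theorems~\ref{thm:acc} and~\ref{thm:reduced}(iii).

Let $k=2$. We show that the fundamental groups of $H=H(A,B)$ are abelian. Give $\ZZ^2$ the product order, and put $\widetilde H=\{(i,j):in_1+jn_2\in H\}$. The natural map $\widetilde H\to H$ preserves order. Both sets contain everything that lies between two of their elements. So each loop in $H$ is homotopic to one with steps $\pm n_1$ and $\pm n_2$, and such a loop lifts to a path of unit steps in $\widetilde H$. A commutator of two such loops lifts to a closed path. It is therefore enough to contract closed paths of unit steps in $\widetilde H$.

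A path within one row lies in a chain and can be contracted. Otherwise, consider a maximal stretch of the path in its highest row $j$. This stretch is entered from a point $(i,j-1)$ and left towards a point $(i',j-1)$, and we may straighten it within its row. The interval from $(\min(i,i'),j-1)$ to $(\max(i,i'),j)$ lies in $\widetilde H$ and has a least element. So the stretch can be pushed down to row $j-1$. This removes two vertical steps, and induction finishes the contraction. By Corollary~\ref{cor:amenable}, $\cpp$ is nuclear.

Let $k\ge3$, and put $m=n_k+n_1-1$. Let $c-1$ be the largest integer not in $P$. An integer $g$ satisfies $g+c+\NN\subseteq P$ exactly when $g\ge0$. Hence
\[
H=H(-c-\NN,\ m+c+\NN)=\{0,1,\dots,m\}.
\]
For $0\le r<n_1$, the element $r$ is minimal in $(H,\preceq)$ and $r+n_k$ is maximal. Since $n_k$ is an atom, the $n_1$ edges $r\prec r+n_k$ are free. Let $K'$ be the subcomplex obtained by deleting them from the order complex $K$ of $H$.

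In $K'$ each vertex is connected to its remainder modulo $n_1$, and each remainder $r$ is adjacent to $r+n_i$ for $i<k$. So $K'$ has at most $d=\gcd(n_1,\dots,n_{k-1})$ components. The same argument shows that $K$ is connected. Collapsing each component of $K'$ to a point gives a connected graph with $n_1$ edges and at most $d$ vertices, and $\pi_1(K)$ maps onto the fundamental group of this graph. Since $n_1$ does not divide $n_2$, we have $d<n_1$. So that group is free of rank at least $n_1-d+1\ge2$. Hence $\pi_1(K)$ contains a nonabelian free group, and Theorem~\ref{thm:nuclear} applies.
\end{proof}

\subsection{Rings of integers}

Here we use multiplicative notation. These examples show that independence does not imply that $\eta$ is injective.

\begin{theo}\label{thm:integers}
Let $R$ be the ring of integers of a number field, and let $P=R\setminus\{0\}$. Then $\crp\cong C^*_r(\sP)\cong C^*_u(\sP)$, and this algebra is nuclear. If the class number is one, it is also isomorphic to $\cpp$. Otherwise $\cpp$ is not exact.
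\end{theo}

\begin{proof}
The members of $\mathcal R(P)=\mathcal L(P)$ are nonzero ideals of $R$ with $0$ removed. Let $\mathfrak a_1,\dots,\mathfrak a_l$ be nonzero ideals strictly contained in an ideal $\mathfrak a$. By the Chinese remainder theorem, some element of $\mathfrak a$ has the same valuation as $\mathfrak a$ at every prime dividing one of the $\mathfrak a_i$. This element lies in no $\mathfrak a_i$. So independence holds, as in \cite{Li12}, and the first claim follows from Theorem~\ref{thm:reduced} and Corollary~\ref{cor:amenable}. The second follows from Theorem~\ref{thm:acc}.

Suppose that some ideal class has order $n\ge2$, and put $N=n+2$. Every ideal class contains infinitely many primes \cite{Na04}, so we can choose distinct primes $\mathfrak p_1,\dots,\mathfrak p_N$ in this class. Put $\mathfrak a=\mathfrak p_1^{-1}$ and $\mathfrak b=\mathfrak a\mathfrak p_1\cdots\mathfrak p_N$. Let $A=\{a\in G:\mathfrak a\subseteq aR\}$ and $B=\mathfrak b\setminus\{0\}$. A fractional ideal is the intersection of the principal fractional ideals containing it, so
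\[
H(A,B)=\{g\in G:\mathfrak b\subseteq gR\subseteq\mathfrak a\}.
\]

Modulo units, this is the poset of subsets $T\subseteq\{1,\dots,N\}$ for which $\mathfrak a\prod_{i\in T}\mathfrak p_i$ is principal. That means $|T|\equiv1\pmod n$, so $|T|=1$ or $|T|=N-1$. The order complex is therefore a connected graph with $2N$ vertices and $N(N-1)$ edges. Its fundamental group is free of rank $N^2-3N+1\ge5$, and Theorem~\ref{thm:nuclear} applies.
\end{proof}

\subsection{Convex cones}

The next result shows that the chain condition in Theorem~\ref{thm:acc} cannot be dropped. The averaging in its proof is borrowed from the theory of spaces with means \cite{Ec54}.

\begin{theo}\label{thm:cones}
Let $P$ be a submonoid of a rational vector space which is closed under multiplication by positive rationals. Then $\eta:\cpp\to C^*_u(\sP)$ is an isomorphism.
\end{theo}

\begin{proof}
Let $\gamma$ be a loop in $H=H(A,B)$ with vertices $x_0,x_1,\dots,x_m=x_0$. Let $x_j^-\preceq x_j^+$ be the two ends of its $j$th step, and let $F$ be its set of vertices, with the induced preorder. Taking the average defines an order-preserving map $\mu:F^{m+1}\to H$, which sends the diagonal loop $(\gamma,\dots,\gamma)$ to $\gamma$.

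The diagonal loop is homotopic to a product of $m+1$ loops, each of which runs through $\gamma$ in one coordinate and is constant in the others. Since $F$ is connected and $\mu$ is symmetric, the image of each of them is freely homotopic to the loop $\mu(\gamma,x_1^+,\dots,x_m^+)$. Now $x_i-x_0=\sum_{j\le i}\pm(x_j^+-x_j^-)$, so
\[
x_i-x_0+\sum_{j=1}^m(x_j^+-x_j^-)\in P\qquad\text{for all }i.
\]
Thus $\mu(x_0,x_1^-,\dots,x_m^-)\in H$ is a lower bound for this loop. So $\gamma$ is null-homotopic, and Theorem~\ref{thm:full} applies.
\end{proof}

\begin{ex}\label{ex:quadrant}
Let $P=\{0\}\cup\QQ_{>0}^2$. A finite intersection of principal ideals is either principal or a translate of $\QQ_{>0}^2$. The second case occurs for the ideals generated by $(1,2)$ and $(2,1)$, so $P$ is neither right nor left LCM.

In either case, any finite subset of the intersection has a common divisor in the intersection. Given finitely many proper subideals, choose a point outside each of them. A common divisor of these points then lies outside all of them. So $\mathcal R(P)=\mathcal L(P)$ is independent, and all three maps in \eqref{eq:chain} are isomorphisms.
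\end{ex}

\begin{ex}\label{ex:square}
Let $P=\{x\in\QQ_{\ge0}^4:x_1+x_2=x_3+x_4\}$. The principal ideals generated by $(2,0,2,0)$ and $(0,2,2,0)$ intersect in
\[
X=\{x\in P:x_1,x_2,x_3\ge2\}.
\]
Intersecting $X$ with the principal ideals generated by $(2,1,3,0)$ and $(1,0,0,1)$ gives $\{x\in X:x_3\ge3\}$ and $\{x\in X:x_4\ge1\}$. These two sets cover $X$, because $x_3+x_4\geq4$ on $X$. They omit $(2,2,2,2)$ and $(2,2,4,0)$ respectively. So $\eta$ is an isomorphism and $h$ is not.
\end{ex}

Together with Theorems~\ref{thm:numerical} and~\ref{thm:integers}, these examples show that $\eta$ and $h$ can be isomorphisms, or fail to be, in all four combinations among commutative monoids that are not LCM.

\subsection{Prescribed factorization groups}

Our last construction starts from a poset of simplices, as does Wehrung's realization of groups by noncommutative interval monoids \cite{We17}.

\begin{theo}\label{thm:every}
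Every countable group $\Gamma$ is the fundamental group of $\F(M)$ for a $2\times2$ matrix $M$ over a submonoid $P$ of a free abelian group. In particular, $C^*(\Gamma)$ is a quotient of a C*-subalgebra of $\cpp$. If $\Gamma$ is finitely presented, then $P$ can be taken finitely generated.
\end{theo}

\begin{proof}
Choose a countable connected $2$-dimensional simplicial complex $K$ with $\pi_1(K)\cong\Gamma$ in which every simplex is a face of a triangle. Take $K$ finite if $\Gamma$ is finitely presented. Let $\Sigma$ be its poset of nonempty simplices, ranked by dimension. Adjoin elements $a_1,a_2$ of rank $-1$ below all of $\Sigma$, and elements $b_1,b_2$ of rank $3$ above all of $\Sigma$.

In the free abelian group on the enlarged poset, let $P$ be generated by the differences $y-x$ such that $y$ covers $x$. Rank extends to a homomorphism to $\ZZ$ which equals $1$ on each generator of $P$. If $y-x$ is a sum of generators, for $x$ and $y$ in the poset, then following the covers upwards from $x$ leads to $y$. By comparing ranks, these covers use up all the summands. In particular, $\preceq$ restricts to the given order on $\Sigma$.

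We claim that $H=H(\{a_1,a_2\},\{b_1,b_2\})$ is given by
\[
H=\Sigma\cup\{x_0-x_1+x_2: x_0<x_1<x_2\text{ in }\Sigma\}.
\]
The inclusion $\supseteq$ is clear, since $x_0\preceq x_0-x_1+x_2\preceq x_2$. Conversely, let $g\in H$. Writing $g-a_1$ and $b_1-g$ as sums of generators produces a chain $a_1<x_0<x_1<x_2<b_1$ such that $g-a_1$ is the sum of some of its four increments. Since $g-a_2\in P$, the coefficient of $a_1$ in $g$ is not positive, so the first increment is used. Since $b_2-g\in P$, the coefficient of $b_1$ in $g$ is not positive, so the last increment is not used. This leaves the four possibilities $x_0$, $x_1$, $x_2$ and $x_0-x_1+x_2$, and the claim is proved.

The element $g=x_0-x_1+x_2$ has rank $1$. Any other element of $H$ comparable to it has rank $0$ or $2$, so it lies in $\Sigma$ and differs from $g$ by a single generator. Comparing coefficients shows that this element is $x_0$ or $x_2$. So the order complex of $H$ is the barycentric subdivision of $K$ with additional triangles $\{x_0,g,x_2\}$, each attached along one edge. It is therefore homotopy equivalent to $K$. Lemma~\ref{lem:intervals} and Theorem~\ref{thm:full}(ii) complete the proof.
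\end{proof}

\begin{thebibliography}{99}

\bibitem{BO08}
{\sc Brown, N.~P., and Ozawa, N.}
{\em C*-algebras and finite-dimensional approximations}, vol.~88 of Graduate Studies in Mathematics. American Mathematical Society, 2008.

\bibitem{CELY}
{\sc Cuntz, J., Echterhoff, S., Li, X., and Yu, G.}
{\em K-theory for group C*-algebras and semigroup C*-algebras}, vol.~47 of Oberwolfach Seminars. Birkh\"auser, 2017.

\bibitem{Ec54}
{\sc Eckmann, B.}
R\"aume mit Mittelbildungen. {\em Comment. Math. Helv. 28} (1954), 329--340.

\bibitem{Ex08}
{\sc Exel, R.}
Inverse semigroups and combinatorial C*-algebras. {\em Bull. Braz. Math. Soc. (N.S.) 39} (2008), 191--313.

\bibitem{HR90}
{\sc Hancock, R., and Raeburn, I.}
The C*-algebras of some inverse semigroups. {\em Bull. Austral. Math. Soc. 42} (1990), 335--348.

\bibitem{LS22}
{\sc Laca, M., and Sehnem, C.~F.}
Toeplitz algebras of semigroups. {\em Trans. Amer. Math. Soc. 375} (2022); arXiv:2101.06822.

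\bibitem{LS85}
{\sc Laudal, O.~A., and Sletsj{\o}e, A.}
Betti numbers of monoid algebras. Applications to 2-dimensional torus embeddings. {\em Math. Scand. 56} (1985), 145--162.

\bibitem{Li12}
{\sc Li, X.}
Semigroup C*-algebras and amenability of semigroups. {\em J. Funct. Anal. 262} (2012), 4302--4340.

\bibitem{Li17}
{\sc Li, X.}
Partial transformation groupoids attached to graphs and semigroups. {\em Int. Math. Res. Not. IMRN} (2017), 5233--5259.

\bibitem{MS14}
{\sc Milan, D., and Steinberg, B.}
On inverse semigroup C*-algebras and crossed products. {\em Groups Geom. Dyn. 8} (2014), 485--512.

\bibitem{Na04}
{\sc Narkiewicz, W.}
{\em Elementary and analytic theory of algebraic numbers}, 3rd~ed. Springer, 2004.

\bibitem{NS23}
{\sc Neshveyev, S., and Schwartz, G.}
Non-Hausdorff \'etale groupoids and C*-algebras of left cancellative monoids. arXiv:2201.11033.

\bibitem{No14}
{\sc Norling, M.~D.}
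Inverse semigroup C*-algebras associated with left cancellative semigroups. {\em Proc. Edinb. Math. Soc. (2) 57} (2014), 533--564.

\bibitem{Pa99}
{\sc Paterson, A.}
{\em Groupoids, inverse semigroups, and their operator algebras}. Birkh\"auser, 1999.

\bibitem{Qu73}
{\sc Quillen, D.}
Higher algebraic K-theory I. In {\em Algebraic K-theory I}, vol.~341 of Lecture Notes in Mathematics. Springer, 1973, pp.~85--147.

\bibitem{StLCM}
{\sc Starling, C.}
Boundary quotients of C*-algebras of right LCM semigroups. {\em J. Funct. Anal. 268} (2015), 3326--3356.

\bibitem{ST}
{\sc Starling, C., and Tolich, I.}
C*-algebras from partial isometric representations of LCM semigroups. arXiv:2001.00156.

\bibitem{St03}
{\sc Steinberg, B.}
A topological approach to inverse and regular semigroups. {\em Pacific J. Math. 208} (2003), 367--396.

\bibitem{Ta14}
{\sc Takeishi, T.}
On nuclearity of C*-algebras of Fell bundles over \'etale groupoids. {\em Publ. Res. Inst. Math. Sci. 50} (2014), 251--268.

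\bibitem{Tol17}
{\sc Tolich, I.}
{\em C*-algebras generated by semigroups of partial isometries}. PhD thesis, University of Otago, 2017.

\bibitem{Wa76}
{\sc Wassermann, S.}
On tensor products of certain group C*-algebras. {\em J. Funct. Anal. 23} (1976), 239--254.

\bibitem{We17}
{\sc Wehrung, F.}
Gcd-monoids arising from homotopy groupoids. arXiv:1712.02787.

\end{thebibliography}

\end{document}
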